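\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tH}{\tilde H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the crossing estimates\\ for metric graph and discrete GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Wirth and Wu proved that a positive crossing of a rectangle is more likely for the discrete Gaussian free field (GFF) than for the metric graph GFF, by an amount that does not vanish with the mesh. We give a short proof of their theorems for zero and alternating boundary conditions, and of their bound on closed pivotal edges. The estimates come from computing the Laplace transform of a Gaussian variable in two ways. Thanks to Jensen's inequality, entropic repulsion is needed only in expectation, at one vertex at a time.

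\noindent\textbf{Keywords.} Gaussian free field, crossing probability, entropic repulsion, pivotal edge.
\end{abstract}

\section{Introduction}

This note gives a new proof of the main result of Ding, Wirth and Wu \cite{DWW}: the discrete and metric graph Gaussian free fields on a rectangle have different crossing probabilities, however fine the mesh. We first describe the two fields and state the result.

Let $V=\{0,\dots,n\}\times\{0,\dots,m\}$ and $V^o=\{1,\dots,n-1\}\times\{1,\dots,m-1\}$. Throughout, $\rho\ge1$ is fixed and
\begin{equation}\label{eq:shape}
n,m\ge6,\qquad \rho^{-1}\le m/n\le\rho .
\end{equation}
By \emph{column $j$} we mean $\{j\}\times\{1,\dots,m-1\}$. Let $\sL$ and $\sR$ be columns $0$ and $n$, and let $\sT=\{1,\dots,n-1\}\times\{0,m\}$. Only nearest-neighbor edges with an endpoint in $V^o$ are retained. Given boundary values on $\sL\cup\sR\cup\sT$, the \emph{discrete GFF} $\phi$ has density proportional to
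$\exp(-\frac12\sum_{uv}(\phi(u)-\phi(v))^2)$, the sum being over edges. The \emph{metric graph GFF} $\tphi$ is obtained by interpolating $\phi$ along the edges with independent standard Brownian bridges of length $1$. We consider the \emph{zero boundary condition}, and the \emph{alternating boundary condition}
\begin{equation}\label{eq:alt}
\phi=\lambda\ \text{ on }\sL\cup\sR,\qquad \phi=-\lambda\ \text{ on }\sT,\qquad\text{where }\lambda>0 .
\end{equation}

Let $H$ be the event that $\phi>0$ on some lattice path in $V^o$ from column $1$ to column $n-1$. Let $\tH$ be the event that $\tphi>0$ on some continuous path which joins column $1$ to column $n-1$ in the zero-boundary case, and $\sL$ to $\sR$ in the alternating case. In both cases $\tH\subset H$.

\begin{theorem}[{\cite[Theorem 1.1]{DWW}}]\label{thm:zero}
There are $c=c(\rho)$ and $\eta=\eta(\rho)>0$ such that, with zero boundary condition,
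\begin{gather}
\PP(\tH)\le \frac{c}{\sqrt{\log n}},\label{eq:zero-metric}\\
\eta\le\PP(H)\le1-\eta.\label{eq:zero-discrete}
\end{gather}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{DWW}}]\label{thm:alt}
For every $\lambda>0$ there is $\eta=\eta(\rho,\lambda)>0$ such that, with boundary condition \eqref{eq:alt},
\begin{gather}
\eta\le\PP(\tH)\le\PP(H)\le1-\eta,\label{eq:alt-rsw}\\
\PP(H)-\PP(\tH)\ge\eta.\label{eq:gap}
\end{gather}
\end{theorem}

The bound on pivotal edges will cost only one more paragraph. An edge is \emph{open} if $\tphi\ge0$ along it. It is \emph{closed pivotal} if no open path joins $\sL$ to $\sR$, but declaring this edge open creates one.

\begin{theorem}[{\cite[Theorem 1.4]{DWW}}]\label{thm:piv}
With boundary condition \eqref{eq:alt}, a closed pivotal edge exists with probability at most $c(\rho,\lambda)/\sqrt{\log n}$.
\end{theorem}

These are the statements of \cite{DWW} in lattice units. Their rectangle $(0,L)\times(0,1)$ with mesh $\delta$ has $n=\lceil L/\delta\rceil-2$ and $m=\lceil1/\delta\rceil-2$, so \eqref{eq:shape} holds with $\rho=\rho(L)$ once $\delta\le\delta_0(L)$. Their field is twice ours, which only changes $\lambda$. The corners and the edges along the boundary affect none of the events. Under \eqref{eq:alt}, the conditions ``$\ge0$'' and ``$>0$'' give almost surely the same events. The remaining theorem of \cite{DWW}, which identifies a scaling limit at one special value of $\lambda$, is a separate matter and is not treated here.

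The heart of our proof is the following comparison. Take any subdomain $D$ of the rectangle, with boundary value $\lambda\ge0$ on $\sL\cup\sR$ and $0$ elsewhere, and let $C_D$ be its Green's function summed between columns $1$ and $n-1$. Then
\begin{equation}\label{eq:compare}
\PP(\tH^c)=e^{-2\lambda^2C_D}\quad(\lambda>0),\qquad\text{whereas}\qquad
\PP(H^c)\le e^{-2(\lambda+\Delta)^2C_D},
\end{equation}
with $\Delta=\Delta(\lambda)>0$ independent of $D$. Thus passing to the discrete graph is worth at least a fixed increase of the boundary value.

The equality in \eqref{eq:compare} is due to Lupu and Werner \cite[Section 3]{LW18}; we include a proof based on the FK-Ising description of sign clusters \cite{Lupu,LW16}. We have not seen the inequality elsewhere. Several ideas come from \cite{DWW} and its predecessors \cite{DL,DW}: following the conditional mean and variance of a linear observable, removing the negative boundary clusters first, and attributing the gap to entropic repulsion. Our Lemma~\ref{lem:repulsion} adapts the expectation bounds of Schramm and Sheffield \cite[Section 3]{SS}, and the maximum argument in its proof is theirs. Combining a Gaussian change of measure with Jensen's inequality is also a familiar device; see \cite[Appendix A]{DPR} for an instance on metric graphs.

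In \cite{DWW}, the observable is followed in continuous time and turned into a Brownian motion. Entropic repulsion must then hold with high probability, which calls for the Brascamp--Lieb inequality, stochastic monotonicity under conditioning, and estimates of harmonic measure on rough sets. Bi, Gao and Li \cite{BGL} follow the same route for one-arm events, while Liu and Wu \cite{LiuWu} compute the limit of $\PP(\tH)$ at a special value of $\lambda$ through SLE. None of these tools is used below. Beyond textbook facts, we rely only on the strong Markov property of \cite{Lupu}.

Section~\ref{sec:prelim} sets up the tools. Sections~\ref{sec:metric} and~\ref{sec:discrete} deal with the metric graph and the discrete graph respectively, and Section~\ref{sec:piv} proves Theorem~\ref{thm:piv}. The first two theorems are assembled as follows.

\begin{proof}[Proof of Theorems~\ref{thm:zero} and~\ref{thm:alt}]
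We obtain \eqref{eq:zero-metric} in Section~\ref{sec:metric-zero}, the lower bound in \eqref{eq:alt-rsw} in Section~\ref{sec:metric-alt}, the lower bound in \eqref{eq:zero-discrete} in Section~\ref{sec:discrete-zero}, and \eqref{eq:gap} in Section~\ref{sec:discrete-alt}. Exchanging the axes and negating the field preserves \eqref{eq:shape} and both boundary conditions. So with probability at least $\eta$ a negative path joins the bottom and top rows of $V^o$. Such a path rules out $H$, which gives the upper bounds.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\textit{Notation.} We write $x(v)$ for the first coordinate of $v$ and $\ip fg=\sum_vf(v)g(v)$. The indicator functions of columns $1$ and $n-1$ are $\ell$ and $r$.

\subsection{Networks and the Markov property}

A \emph{network} is a set $D\subset V^o$ with conductances $\kappa_{uv}\ge1$ on the edges meeting $D$, such that $\kappa_{uv}=1$ when $u,v\in D$. The edge $uv$ has length $1/\kappa_{uv}$ and is called \emph{shortened} if $\kappa_{uv}>1$. For $u\in D$ put $\kappa_u=\sum_{v\sim u}\kappa_{uv}$. The walk on the network steps from $u$ to $v$ with probability $\kappa_{uv}/\kappa_u$ until it leaves $D$. For $f$ vanishing off $D$, set
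\[
A_Df(u)=\sum_{v\sim u}\kappa_{uv}(f(u)-f(v))\quad(u\in D),\qquad\text{so that}\qquad
\ip f{A_Df}=\sum_{uv}\kappa_{uv}(f(u)-f(v))^2 .
\]
The Green's function $G_D=A_D^{-1}$, extended by zero off $D$, is a sum over lattice paths in $D$:
\begin{equation}\label{eq:paths}
G_D(u,v)=\sum_{u=u_0\sim\dots\sim u_k=v}\ \prod_{i=0}^k\kappa_{u_i}^{-1}.
\end{equation}
Recall that $G_D(v,v)$ is the effective resistance from $v$ to $D^c$, so it is at most $1$ if $v$ has a neighbor outside $D$. We write $G$ for the Green's function of $V^o$ with unit conductances. By \eqref{eq:paths}, $0\le G_D\le G$ entrywise. Finally, set
\[
C_D=\ip\ell{G_Dr}.
\]

The GFF on $D$ has covariance $G_D$, and its mean is the harmonic extension of its boundary values on $V\setminus D$. \emph{The boundary value at the end of a shortened edge will always be $0$.} The metric graph GFF uses a bridge of length $1/\kappa_{uv}$ on the edge $uv$. Its \emph{sign clusters} are the connected components of $\{\tphi\ne0\}$.

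We use the strong Markov property \cite[Section 3]{Lupu} in the following form. Let $S$ be a set of boundary vertices with nonzero boundary values, let $\cC$ be the closure of the union of their sign clusters, and let $\F$ be generated by $\cC$ and the field on $\cC$. Given $\F$, the field on the network $D'=D\setminus\cC$ is a metric graph GFF. Here each edge from $D'$ to a vertex of $\cC$ is shortened so as to end at its first point in $\cC$, with boundary value $0$ there, and all other data are unchanged. We call this operation \emph{removing the clusters of $S$}.

\subsection{A Gaussian identity}

\begin{lemma}\label{lem:gauss}
Let $X$ be a Gaussian variable whose conditional law given a $\sigma$-field $\F$ is also Gaussian, possibly degenerate. Put
\[
M=\E[X\mid\F]-\E X,\qquad Q=\var X-\var[X\mid\F].
\]
Then
\begin{equation}\label{eq:identity}
\E\, e^{\theta M-\theta^2Q/2}=1\qquad\text{for all }\theta\in\mathbb R.
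\end{equation}
Suppose also that $Q\ge0$ a.s., and that for a constant $B>0$ either $M\le B$ a.s.\ or $M\ge-B$ a.s. Then for every $q>0$,
\begin{equation}\label{eq:tails}
\PP(Q\ge q)\le \frac{3B}{\sqrt q}\qquad\text{and}\qquad \PP(Q<q)\ge\tfrac12e^{-4B^2/q}.
\end{equation}
\end{lemma}

\begin{proof}
Computing $\E e^{\theta X}$ directly, and again by conditioning on $\F$, gives \eqref{eq:identity}. Either bound on $M$ then yields $\E e^{-\theta^2Q/2}\ge e^{-\theta B}$ for $\theta>0$. By Markov's inequality for $1-e^{-\theta^2Q/2}$,
\[
\PP(Q\ge q)\le\frac{1-e^{-\theta B}}{1-e^{-\theta^2q/2}}.
\]
The right side is at most $3B/\sqrt q$ for $\theta=q^{-1/2}$, and equals $(1+e^{-4B^2/q})^{-1}$ for $\theta=4B/q$.
\end{proof}

\subsection{Green's function of the rectangle}

Let $w_\ell(x,y)=\ell(x,y)\sin(\pi y/m)$ and $w_r(x,y)=r(x,y)\sin(\pi y/m)$. For $u\in V^o$, let $t(u)$ be the number of neighbors of $u$ in $\sT$.

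\begin{lemma}\label{lem:rect}
With $\gamma=e^{-\pi\rho}/(2\rho)$, we have
\[
\gamma\le\ip{w_\ell}{Gw_r}\le\ip\ell{Gr}\le\rho,\qquad \ip t{G(w_\ell+w_r)}\le2\pi\rho .
\]
\end{lemma}

\begin{proof}
The function $Gr$ is the harmonic extension of the indicator of $\sR$. Hence $Gr\le x/n$ by the maximum principle, and $\ip\ell{Gr}\le m/n$. Likewise $Gw_r$ is the harmonic extension of $\sin(\pi y/m)$ on $\sR$ and $0$ elsewhere, namely
\[
Gw_r(x,y)=\sin\Big(\frac{\pi y}m\Big)\frac{\sinh\alpha x}{\sinh\alpha n},\qquad\text{where }\alpha>0,\quad\cosh\alpha-1=1-\cos\frac\pi m .
\]
The last equation gives $\alpha\le\pi/m$. Since $z\le\sinh z\le ze^z$ for $z\ge0$,
\[
\ip{w_\ell}{Gw_r}=\frac m2\,\frac{\sinh\alpha}{\sinh\alpha n}\ge\frac m{2n}e^{-\alpha n}\ge\gamma .
\]
Finally, $\sinh\alpha x+\sinh\alpha(n-x)\le\sinh\alpha n$, so $G(w_\ell+w_r)\le\pi/m$ on the two rows where $t=1$.
\end{proof}

\section{Crossing probabilities in the metric graph}\label{sec:metric}

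\subsection{Zero boundary condition}\label{sec:metric-zero}

Call a vertex $v$ of a network $D$ \emph{exposed} if $x(v)\le3n/5$ and $v$ has a neighbor in the infinite component of $\Z^2\setminus D$. The next bound holds for every rectangle with $n\ge5$.

\begin{proposition}\label{prop:log}
Consider a network with boundary values $\beta>0$ on $\sR$ and $0$ elsewhere, and put $B=\frac1n\sum_{z\in\sR}\beta(z)$. The probability that the sign clusters of $\sR$ contain an exposed vertex is at most $cB/\sqrt{\log n}$, where $c$ is universal.
\end{proposition}

Let us first deduce \eqref{eq:zero-metric}. Given $\phi$ on column $n-1$, the field to the left of that column is a metric graph GFF on a rectangle of width $n-1$. Replacing its boundary values by their absolute values adds a nonnegative function to the field, so it can only help a positive crossing. All vertices of column $1$ are exposed, and $\E|\phi(z)|\le G(z,z)^{1/2}\le1$ on column $n-1$. Therefore
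\[
\PP(\tH)\le\frac{c\,(m-1)}{(n-1)\sqrt{\log(n-1)}}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $f=1-x/n$ on $D$ and $f=0$ off $D$. The function $1-x/n$ is harmonic and nonnegative on $V$. Lowering it to $0$ off $D$, and then raising the conductances of edges leaving $D$, can only increase the sum defining $A_Df(u)$. Hence $w:=A_Df\ge0$.

Remove the clusters of $\sR$, obtaining $\F$ and $D'$, and apply Lemma~\ref{lem:gauss} to $X=\ip w\phi$. The field is positive on $D\setminus D'$ and conditionally centered on $D'$, so $\E[X\mid\F]\ge0$. Since $G_Dw=f$, we have $\E X=\sum_yf(n-1,y)\beta(n,y)\le B$. Thus $M\ge-B$.

Put $f'=G_{D'}w$ and $g=f-f'$. Conductances only increase in passing from $D$ to $D'$, so $\ip{f'}{A_Df'}\le\ip{f'}{A_{D'}f'}=\ip w{f'}$. Summing over all edges of $\Z^2$, we get
\begin{equation}\label{eq:energy}
\sum_{uv}(g(u)-g(v))^2\le\ip g{A_Dg}=\ip wf-2\ip w{f'}+\ip{f'}{A_Df'}\le\ip w{f-f'}=Q .
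\end{equation}
Note that $g=f$ on $D\setminus D'$ and $g=0$ off $D$.

Suppose that $v\in D\setminus D'$ is exposed. For $1\le k\le n/5$, the vertices at $\ell_\infty$-distance $k$ from $v$ form a circuit with $8k$ edges. As $v$ is joined to column $n-1$ within $D\setminus D'$, this circuit contains a vertex where $g=f\ge1/5$. As $v$ is exposed, it also contains a vertex where $g=0$. By Cauchy--Schwarz, its edges contribute at least $1/(200k)$ to the left side of \eqref{eq:energy}. The circuits are disjoint, so $Q\ge c'\log n$ for a universal $c'>0$. The first bound in \eqref{eq:tails} finishes the proof.
\end{proof}

\subsection{Alternating boundary condition}\label{sec:metric-alt}

For a network $D$ with no shortened edge ending in $\sL\cup\sR$, let $\PP_D^\lambda$ be the law of the field with boundary value $\lambda$ on $\sL\cup\sR$ and $0$ elsewhere. The events $H$ and $\tH$ then refer to paths in this network.

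Start from boundary condition \eqref{eq:alt} and remove the clusters of $\sT$, obtaining a $\sigma$-field $\F$ and a random network $\mathcal D$. The conditional law of the remaining field is $\PP_{\mathcal D}^\lambda$. Positive paths avoid the removed clusters, so
\begin{equation}\label{eq:reduce}
\PP(\tH\mid\F)=\PP^\lambda_{\mathcal D}(\tH),\qquad \PP(H\mid\F)=\PP^\lambda_{\mathcal D}(H).
\end{equation}
We make two claims. First, there is $p=p(\rho,\lambda)>0$ such that
\begin{equation}\label{eq:conductance}
\PP(C_{\mathcal D}>\gamma/2)\ge p .
\end{equation}
Second, for every network $D$ as above and every $\lambda>0$,
\begin{equation}\label{eq:exact}
\PP_D^\lambda(\tH^c)=e^{-2\lambda^2C_D}.
\end{equation}
Together they give $\PP(\tH)\ge p(1-e^{-\lambda^2\gamma})$, the lower bound in \eqref{eq:alt-rsw}.

\begin{proof}[Proof of \eqref{eq:conductance}]
Apply Lemma~\ref{lem:gauss} to $X=\ip w\phi$ with $w=w_\ell+w_r$. We have $\E X=\lambda\ip w{G(\ell+r-t)}$. Since $\phi<0$ on $V^o\setminus\mathcal D$,
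\[
\E[X\mid\F]\le\lambda\ip w{G_{\mathcal D}(\ell+r)}\le\lambda\ip w{G(\ell+r)} .
\]
Hence $M\le\lambda\ip w{Gt}\le2\pi\rho\lambda$ by Lemma~\ref{lem:rect}. The entries of $G-G_{\mathcal D}$ are nonnegative, so $Q\ge0$ and
\[
Q=\ip w{(G-G_{\mathcal D})w}\ge2\ip{w_\ell}{(G-G_{\mathcal D})w_r}\ge2(\gamma-C_{\mathcal D}).
\]
Thus $Q<\gamma$ implies $C_{\mathcal D}>\gamma/2$, and the second bound in \eqref{eq:tails} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exact}]
Let $\omega$ be the set of edges on which $\tphi$ has no zero. By the reflection principle, a bridge of length $1/\kappa$ from $a$ to $b$ has a zero with probability $e^{-2\kappa(ab)^+}$. So the joint density of $(\phi,\omega)$ is proportional to a product over edges, in which an edge with conductance $\kappa$ and end values $a,b$ has weight
\[
e^{-\kappa(|a|+|b|)^2/2}\ \text{ if it is not in }\omega,\qquad
\mathbf 1_{\{ab>0\}}\big(e^{-\kappa(a-b)^2/2}-e^{-\kappa(a+b)^2/2}\big)\ \text{ if it is in }\omega .
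\]
Let $Z_\pm$ be the total weight when the boundary values are $\lambda$ on $\sL$ and $\pm\lambda$ on $\sR$. Negating $\phi$ on all $\omega$-clusters that meet $\sR$ preserves the weights and Lebesgue measure. It maps the configurations contributing to $Z_+$ that have no crossing bijectively onto all those contributing to $Z_-$. Hence $\PP_D^\lambda(\tH^c)=Z_-/Z_+$. Summing out $\omega$, we find, up to factors that do not depend on the sign,
\[
Z_\pm\ \propto\int_{\mathbb R^D}e^{-\frac12\ip\phi{A_D\phi}+\lambda\ip{\ell\pm r}\phi}\,d\phi\ \propto\ e^{\frac12\lambda^2\ip{\ell\pm r}{G_D(\ell\pm r)}}\ \propto\ e^{\pm\lambda^2C_D}.\qedhere
\]
\end{proof}

\section{Crossing probabilities in the discrete graph}\label{sec:discrete}

Both remaining crossing estimates follow from this counterpart of \eqref{eq:exact}.

\begin{proposition}\label{prop:key}
Let $\lambda\ge0$ and $\Delta=\frac1{88(1+\lambda)}$. For every network $D$ with no shortened edge ending in $\sL\cup\sR$,
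\[
\PP_D^\lambda(H^c)\le e^{-2(\lambda+\Delta)^2C_D}.
\]
\end{proposition}

\subsection{Entropic repulsion along the interface}

In this subsection we work under $\PP_D^\lambda$. Let $h=G_D(\ell+r)$. Then $h(v)$ is the probability that the walk from $v$ leaves $D$ through $\sL\cup\sR$, and $\E\phi=\lambda h$ on $D$.

A \emph{pattern} is a set $K\subset D$ with signs $s\in\{-1,1\}^K$. Its event is
\[
\fE_{K,s}=\{s_v\phi(v)>0\text{ for all }v\in K\}.
\]
A vertex of $K$ is \emph{pinned} if it has a neighbor outside $D$, or a neighbor in $K$ of the opposite sign. The pattern is \emph{thin} if each vertex of $K$ is pinned or adjacent to a pinned vertex. It is \emph{blocking} if every path in $D$ that starts in column $n-1$, and ends in column $1$ or at a positive vertex of $K$, contains a negative vertex of $K$.

\begin{lemma}\label{lem:interface}
Up to a null set, $H^c$ is covered by pairwise disjoint events $\fE_{K,s}$ whose patterns are thin and blocking.
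\end{lemma}

\begin{lemma}\label{lem:repulsion}
If $(K,s)$ is thin, then $\E\big[|\phi(v)|\,\big|\,\fE_{K,s}\big]\ge\Delta\, h(v)$ for all $v\in K$.
\end{lemma}

We derive the proposition first and then return to the lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\F$ record which event $\fE_{K,s}$ of Lemma~\ref{lem:interface} occurs, together with $\phi|_K$; if none occurs, let it record all of $\phi$. Since $\fE_{K,s}$ depends only on $\phi|_K$, conditioning on $\F$ amounts on this event to conditioning on $\phi|_K$. So \eqref{eq:identity} applies to $X=\ip r\phi$.

Fix one of these patterns. For $v\in K$, let $\nu(v)$ be the probability that the walk from $u$ first visits $K\cup D^c$ at $v$, summed over all $u\in D$ in column $n-1$. Splitting the paths in \eqref{eq:paths} at their first visit to $K$ gives, for every $f$,
\begin{equation}\label{eq:split}
\ip r{G_Df}-\ip r{G_{D\setminus K}f}=\ip\nu{G_Df}.
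\end{equation}
On $\fE_{K,s}$, the Markov property of the discrete GFF and \eqref{eq:split} give
\[
M=\ip\nu{\phi-\lambda h},\qquad Q=\ip\nu{G_Dr}.
\]
Because the pattern is blocking, $\nu$ is supported on negative vertices and $\ip r{G_{D\setminus K}\ell}=0$. By \eqref{eq:split} again, $\ip\nu{G_D\ell}=C_D$, so that $\ip\nu h=C_D+Q$. Set $\theta=2(\lambda+\Delta)$. Lemma~\ref{lem:repulsion} yields
\[
\E[-M\mid\fE_{K,s}]\ge(\lambda+\Delta)\ip\nu h=\frac\theta2\,(C_D+Q).
\]
As $Q$ is constant on $\fE_{K,s}$, it cancels when we apply Jensen's inequality:
\[
\E\big[e^{-\theta M-\theta^2Q/2}\,\big|\,\fE_{K,s}\big]\ge e^{\theta^2C_D/2}.
\]
Multiply by $\PP_D^\lambda(\fE_{K,s})$ and sum over the patterns. By \eqref{eq:identity}, $1\ge e^{\theta^2C_D/2}\,\PP_D^\lambda(H^c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interface}]
Color black the left side $\{0\}\times\{0,\dots,m\}$ and the vertices of $D$ where $\phi>0$. Color the rest of $V$ white. We follow the usual percolation interface $\Gamma$, which enters the rectangle between $(0,0)$ and $(1,0)$ and keeps black on its left. Explicitly, suppose $\Gamma$ enters a unit square between a black corner $a$ and a white corner $b$, and let $a',b'$ be the corners ahead of $a,b$. We inspect $a'$. If it is white, $\Gamma$ leaves the square through $aa'$. Otherwise we inspect $b'$, and $\Gamma$ leaves through $a'b'$ if $b'$ is white and through $b'b$ if $b'$ is black. With its turns rounded, $\Gamma$ is a simple curve. It ends between $(0,m)$ and $(1,m)$, the only other place where the perimeter changes color.

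Let $K$ be the set of inspected vertices of $D$, and let $s$ be their signs. The procedure reads no other signs, so up to a null set it returns a given possible outcome $(K,s)$ exactly on $\fE_{K,s}$. These events are therefore disjoint and cover almost everything.

Every outcome is thin. Indeed, an endpoint in $D$ of an edge crossed by $\Gamma$ is pinned. The only other inspected vertices are the corners $a'$ in the last case above. Such a corner is adjacent to $a$, which is pinned or outside $D$.

Now suppose that $H$ fails. All inspected black vertices belong to the black cluster of the left side. This cluster lies to the left of $\Gamma$, since $\Gamma$ never crosses an edge with two black ends, while $\sR$ lies to the right. Take a path as in the definition of blocking. Add an initial step from $\sR$ and, if it ends in column $1$, a final step to $\sL$. The new path goes from the right of $\Gamma$ to its left, so at some step it crosses $\Gamma$ from an inspected white vertex $z$ to an inspected black vertex. If $z\in\sR$, the black cluster of the left side reaches column $n-1$, and $H$ occurs. So $z$ is on the original path, and is a negative vertex of $K$. The outcome is thus blocking.
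\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repulsion}]
If $\xi$ is normal with mean $\mu$ and variance $\sigma^2\in(0,1]$, then
\begin{equation}\label{eq:truncated}
\frac{\sigma^2}{|\mu|+2}\le\E^+\xi\le\mu^++1,\qquad\text{where }\E^+=\E[\,\cdot\mid\xi>0].
\end{equation}
To see this, note that $\E^+\xi$ and $\E^+\xi^2/\E^+\xi$ increase with $\mu$, since each is the mean of a fixed measure tilted by $e^{\mu\xi/\sigma^2}$. For $\mu\ge0$, direct integration gives $\E^+\xi\le\mu+\sigma\sqrt{2/\pi}$. For $\mu\le0$ we have $\E^+\xi^2/\E^+\xi\le\sigma\sqrt{\pi/2}\le2$, so integration by parts gives $\sigma^2=\E^+[\xi(\xi-\mu)]\le(2+|\mu|)\E^+\xi$. Monotonicity extends each bound to all $\mu$.

Write $\fE=\fE_{K,s}$, $a_v=\E[|\phi(v)|\mid\fE]$ and $a_*=\max_{v\in K}a_v<\infty$. For $v\in K$, let $p_v$ be the hitting distribution of $(K\setminus\{v\})\cup D^c$ for the walk from $v$. Given the field on $K\setminus\{v\}$, the variable $\phi(v)$ is normal, with mean and variance
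\[
\mu_v=\sum_up_v(u)\phi(u),\qquad \kappa_v^{-1}\le\sigma_v^2\le1 .
\]
The lower bound on $\sigma_v^2$ comes from \eqref{eq:paths}, and the upper bound holds because $v$ has a neighbor in $K\cup D^c$. Conditioning also on $\fE$ just restricts the sign of this normal variable. The boundary values lie in $[0,\lambda]$, and vertices of the opposite sign contribute negatively to $s_v\mu_v$. So \eqref{eq:truncated} gives
\[
a_v\le1+\lambda+\sum_{u\in K\setminus\{v\}:\ s_u=s_v}p_v(u)\,a_u .
\]
If $v$ is pinned, the first step of the walk leads out of $D$ or to a vertex of $K$ of the opposite sign with probability at least $1-3/\kappa_v\ge\frac14$. Hence $a_v\le1+\lambda+\frac34a_*$. If $v$ is not pinned, then $\kappa_v=4$, and $v$ has a pinned neighbor $u$, for which $p_v(u)\ge\frac14$. Hence
\[
a_v\le1+\lambda+\tfrac14a_u+\tfrac34a_*\le\tfrac54(1+\lambda)+\tfrac{15}{16}a_* .
\]
The final bound therefore holds for all $v\in K$, and maximizing over $v$ gives $a_*\le20(1+\lambda)$. In particular $\E[|\mu_v|\mid\fE]\le20(1+\lambda)$. By the lower bound in \eqref{eq:truncated} and Jensen's inequality,
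\[
a_v\ge\frac{\sigma_v^2}{\E[|\mu_v|\mid\fE]+2}\ge\frac1{22(1+\lambda)\kappa_v}=\frac{4\Delta}{\kappa_v}.
\]
Finally, $h(v)\le4/\kappa_v$, because a walk whose first step uses a shortened edge leaves $D$ outside $\sL\cup\sR$.
\end{proof}

\subsection{Zero boundary condition}\label{sec:discrete-zero}

Take $D=V^o$ with unit conductances and $\lambda=0$ in Proposition~\ref{prop:key}. Lemma~\ref{lem:rect} gives $C_D\ge\gamma$, so
\[
\PP(H)\ge1-e^{-2\gamma/88^2}.
\]
This is the lower bound in \eqref{eq:zero-discrete}.

\subsection{Alternating boundary condition}\label{sec:discrete-alt}

Let $\mathcal D$ be the random network of Section~\ref{sec:metric-alt}. By \eqref{eq:reduce}, \eqref{eq:exact} and Proposition~\ref{prop:key},
\[
\PP(H)-\PP(\tH)\ge\E\Big[e^{-2\lambda^2C_{\mathcal D}}-e^{-2(\lambda+\Delta)^2C_{\mathcal D}}\Big]
\ge p\,e^{-2\lambda^2\rho}\big(1-e^{-\Delta^2\gamma}\big).
\]
The last step uses \eqref{eq:conductance} and the bound $0\le C_{\mathcal D}\le\ip\ell{Gr}\le\rho$. This proves \eqref{eq:gap}.

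\section{Closed pivotal edges}\label{sec:piv}

\begin{proof}[Proof of Theorem~\ref{thm:piv}]
If an edge is closed pivotal, then $\tH$ fails, one endpoint $u$ lies in a sign cluster of $\sL$, and the other endpoint $v$ lies in a sign cluster of $\sR$. Either $x(v)\le3n/5$ or $x(u)\ge2n/5$. By reflection it is enough to treat the first case, at the price of a factor $2$.

Remove the clusters of $\sL\cup\sT$. This reveals whether $\tH$ occurs. If it does not, the remaining network $D$ has boundary value $\lambda$ on $\sR$ and $0$ elsewhere. The vertex $u$ is joined to $\sL$ outside $D$, so $v$ is an exposed vertex of $D$ in a sign cluster of $\sR$. By Proposition~\ref{prop:log}, such a vertex exists with conditional probability at most $c\lambda\rho/\sqrt{\log n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} Y.~Bi, Y.~Gao and X.~Li. One-arm probabilities for the two-dimensional metric-graph and discrete Gaussian free field. arXiv:2603.25400, 2026.

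\bibitem{DL} J.~Ding and L.~Li. Chemical distances for percolation of planar Gaussian free fields and critical random walk loop soups. \emph{Comm. Math. Phys.} 360, 2018.

\bibitem{DW} J.~Ding and M.~Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.} 48, 2020.

\bibitem{DWW} J.~Ding, M.~Wirth and H.~Wu. Crossing estimates from metric graph and discrete GFF. arXiv:2001.06447, 2020.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Critical exponents for a percolation model on transient graphs. \emph{Invent. Math.} 232, 2023.

\bibitem{LiuWu} M.~Liu and H.~Wu. Scaling limits of crossing probabilities in metric graph GFF. arXiv:2004.09104, 2020.

\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44, 2016.

\bibitem{LW16} T.~Lupu and W.~Werner. A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field. \emph{Electron. Commun. Probab.} 21, 2016.

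\bibitem{LW18} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields} 171, 2018.

\bibitem{SS} O.~Schramm and S.~Sheffield. Contour lines of the two-dimensional discrete Gaussian free field. \emph{Acta Math.} 202, 2009.

\end{thebibliography}

\end{document}
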